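\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The insulated conductivity problem and an explicit barrier]{The insulated conductivity problem, \\ subharmonicity and an explicit barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weinkove's effective gradient estimate for the insulated conductivity problem with two nearly touching unit balls, in dimensions $n \ge 4$. If $u$ is the potential, then $|\nabla u|^{(n-2)/(n-1)}$ is subharmonic and satisfies a linear Robin condition on the balls. The estimate follows by comparing this function with a power of a quadratic polynomial. In a separate section we use a reflection argument to reach the optimal exponent of Dong-Li-Yang for all $n \ge 3$, without expanding in spherical harmonics.
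\end{abstract}

\maketitle

\section{Introduction}

Write points of $\mathbb{R}^n$ as $x=(x',x_n)$ with $x' \in \mathbb{R}^{n-1}$. For $\ve>0$, let $B^{\pm}$ be the closed unit balls with centers $z^{\pm} = (0', \pm(1+\ve))$. Fix a bounded domain $\Omega$ which contains their convex hull and has $C^{1,\alpha}$ boundary, where $0<\alpha<1$, and put $\Omega' = \Omega \setminus (B^+ \cup B^-)$. Given $\varphi \in C^{1,\alpha}(\partial \Omega)$, the \emph{insulated conductivity problem} is
\begin{equation} \label{mainequation}
\left\{ \begin{aligned} \Delta u & = 0 && \textrm{in } \Omega', \\ \partial_{\nu} u & = 0 && \textrm{on } \partial B^+ \cup \partial B^-, \\
u & = \varphi && \textrm{on } \partial \Omega, \end{aligned} \right.
\end{equation}
where $\nu = z^{\pm}-x$ is the unit normal on $\partial B^{\pm}$ pointing out of $\Omega'$. Its solution lies in $C^{1,\alpha}(\ov{\Omega'})$ and is smooth up to the two spheres. The question is how fast the electric field $\nabla u$ can grow as $\ve \rightarrow 0$. As usual, the balls are kept a fixed distance away from $\partial \Omega$, which is automatic for small $\ve$. We count this distance and $\alpha$ as part of the data of $\Omega$.

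The known answers take the form
\begin{equation} \label{estimate}
|\nabla u|(x) \le \frac{C \| \varphi \|_{C^{1,\alpha}(\partial \Omega)}}{(\ve + |x'|^2)^{(1-\gamma)/2}}, \quad \textrm{for } x \in \Omega',
\end{equation}
with $C$ independent of $\ve$. Bao-Li-Yin \cite{BLY} obtained $\gamma=0$ in all dimensions, and Li-Yang \cite{LY} obtained an unspecified $\gamma>0$ for $n \ge 3$. Weinkove \cite{W} then found an explicit range for $n \ge 4$. Let $\gamma^* = \gamma^*(n) \in (0,1)$ be the positive root of
\begin{equation} \label{qe}
P(\gamma) := (n-2)\gamma^2 + (n^2-4n+5)\gamma - (n^2-5n+5).
\end{equation}
Our purpose is to give a simpler proof of his result.

\begin{theorem}[Weinkove] \label{mainthm}
Suppose that $n \ge 4$ and $0<\gamma<\gamma^*(n)$. Then the solution $u$ of (\ref{mainequation}) satisfies (\ref{estimate}), with a constant $C$ depending only on $n$, $\Omega$ and $\gamma$.
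\end{theorem}

The proof in \cite{W} applies the maximum principle to $|\nabla u|^2$ times a regularized weight made of three different powers. Much of the work goes into the cross term between the gradient of the weight and $\nabla |\nabla u|^2$. Dong-Yang-Zhu \cite{DYZ} adapted this Bernstein argument to the $p$-Laplacian, using powers $|\nabla u|^q$ with $q \ge 2$. For the Laplacian their stated range requires $n \ge 8$.

Dong-Li-Yang \cite{DLY} found the optimal value of $\gamma$ for every $n \ge 3$. Their proof reduces the problem to a degenerate equation in $n-1$ variables, which is treated by spherical harmonics and iteration. Recent preprints of Ma \cite{M} and Chen \cite{C} approach the optimal exponent through the maximum principle. Both expand $u$ in spherical harmonics, build a barrier for each mode and sum the series, and Chen works in bispherical coordinates.

Our idea is to \emph{lower} the power of the gradient to $p=(n-2)/(n-1)$. By a classical observation of Stein-Weiss \cite{SW}, $|\nabla u|^p$ is still subharmonic. It also satisfies $\partial_{\nu} |\nabla u|^p = p|\nabla u|^p$ on the spheres. So we need only a positive supersolution of this \emph{linear} problem, and
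$$\Big( |x'|^2 + \gamma \ve - \frac{2\gamma}{1-\gamma}\, x_n^2 \Big)^{-p(1-\gamma)/2}$$
is one, near the origin, when $P(\gamma)<0$. There is no cross term to estimate, no regularization and no limit to take. Beyond the maximum principle, we quote only the classical local estimates away from the gap.

The ingredients have precedents. The boundary identity for $|\nabla u|^2$ and the use of a negative multiple of $x_n^2$ in the weight come from \cite{W}, and the matrix inequality behind the Stein-Weiss observation also appears there. Powers of quadratic weights were used in \cite{DYZ}. What we add is the reduction to a linear comparison, which lets so simple a weight give the whole range $0<\gamma<\gamma^*$.

Section \ref{sectionprelim} sets up notation and proves the two properties of $|\nabla u|^p$. Theorem \ref{mainthm} is proved in Section \ref{sectionproof}. Section \ref{sectionDLY}, which is not needed for Theorem \ref{mainthm}, derives the optimal estimate of \cite{DLY} for (\ref{mainequation}) by a slightly longer comparison argument.

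\section{Preliminaries} \label{sectionprelim}

By linearity we assume from now on that $\| \varphi \|_{C^{1,\alpha}(\partial \Omega)} \le 1$. Constants $C$ may change from line to line but never depend on $\ve$ or $\varphi$. Set $\rho(x) = (\ve + |x'|^2)^{1/2}$, and for $0<t \le 1/2$ define the gap region and its lateral wall by
$$V_t = \{ x \in \ov{\Omega'} : \rho \le t, \ |x_n| \le 1 \}, \qquad S_t = \{ x \in V_t : \rho = t \}.$$
Both are empty if $\ve>t^2$. Every point of $V_t \setminus S_t$ either is interior to $V_t$ or lies on one of the spheres, and
\begin{equation} \label{thin}
|x_n| \le 1+ \ve - \sqrt{1-|x'|^2} \le \rho^2 \quad \textrm{on } V_t.
\end{equation}
On $\partial B^{\pm}$ we have $\pm 2(1+\ve)x_n = |x|^2 + 2\ve+\ve^2$, so the formula $\nu = z^{\pm}-x$ gives
\begin{equation} \label{dnu}
\partial_{\nu} |x'|^2 = -2|x'|^2, \qquad \partial_{\nu} x_n^2 = |x'|^2 - x_n^2 + 2\ve + \ve^2.
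\end{equation}

Outside the gap, standard theory applies.

\begin{proposition} \label{standard}
We have $|u| \le 1$. For each $c \in (0,1/2]$ we have $|\nabla u| \le C$ on $S_c \cup (\Omega' \setminus V_c)$, where $C$ depends only on $n$, $\Omega$ and $c$.
\end{proposition}
\begin{proof}
The first bound follows from the maximum principle and the Hopf lemma. Each point of $S_c \cup (\Omega' \setminus V_c)$ is the center of a ball, of radius depending only on $c$ and $\Omega$, which meets at most one of $\partial B^+$, $\partial B^-$ and $\partial \Omega$. The local interior, Neumann or Dirichlet estimate for harmonic functions \cite[Theorem 2.10, Section 6.7, Corollary 8.36]{GT} then bounds $|\nabla u|$ at that point by $C(\sup |u| + \| \varphi \|_{C^{1,\alpha}(\partial \Omega)})$.
\end{proof}

Part (i) of the next lemma is from \cite{W} and part (ii) is from \cite{SW}. We prove both.

\begin{lemma} \label{sub}
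Let $n \ge 3$ and $p = (n-2)/(n-1)$.
\begin{enumerate}
\item[(i)] On $\partial B^{\pm}$ we have $\partial_{\nu} |\nabla u|^2 = 2|\nabla u|^2$. Hence $\partial_{\nu} |\nabla u|^p = p|\nabla u|^p$ wherever $\nabla u \neq 0$.
\item[(ii)] In $\Omega'$ we have $\Delta |\nabla u|^p \ge 0$ wherever $\nabla u \neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $(z^{\pm}-x) \cdot \nabla u$ vanishes on $\partial B^{\pm}$, and the vector $\nabla u$ is tangent to $\partial B^{\pm}$. Therefore
$$0 = \nabla u \cdot \nabla \big( (z^{\pm}-x) \cdot \nabla u \big) = -|\nabla u|^2 + \tfrac{1}{2} \partial_{\nu} |\nabla u|^2.$$

(ii) Let $H$ be the Hessian of $u$ and $e = \nabla u/|\nabla u|$. Since $\Delta |\nabla u|^2 = 2|H|^2$ and $\nabla |\nabla u|^2 = 2H\nabla u$,
$$\Delta |\nabla u|^p = p |\nabla u|^{p-2} \Big( |H|^2 - \frac{n}{n-1} |He|^2 \Big).$$
Let $\lambda$ be an eigenvalue of $H$ of largest modulus. The other $n-1$ eigenvalues add up to $-\lambda$, so $\lambda^2 \le (n-1)(|H|^2 - \lambda^2)$ by Cauchy-Schwarz. Thus $|He|^2 \le \lambda^2 \le \frac{n-1}{n}|H|^2$.
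\end{proof}

\section{Proof of Theorem \ref{mainthm}} \label{sectionproof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
With $p=(n-2)/(n-1)$, define
$$b = \frac{2\gamma}{1-\gamma}, \qquad s = p(1-\gamma), \qquad h = |x'|^2 + \gamma \ve - b x_n^2, \qquad \psi = h^{-s/2}.$$
The hypothesis $0<\gamma<\gamma^*$ enters through the inequality
$$\kappa := n-3-b-s = \frac{-P(\gamma)}{(n-1)(1-\gamma)} > 0.$$
By (\ref{thin}) we have $x_n^2 \le c^2 \rho^2$ on $V_c$. So we can fix $c \in (0,1/2]$, depending only on $n$ and $\gamma$, such that
\begin{equation} \label{small}
\tfrac{1}{2} \gamma \rho^2 \le h \le \rho^2 \quad \textrm{and} \quad (s+2)b(1+b)x_n^2 < \kappa h \quad \textrm{on } V_c.
\end{equation}

We first check that $\psi$ is a strict supersolution on $V_c$. Using $|x'|^2 + b^2x_n^2 \le h + b(1+b)x_n^2$ and (\ref{small}),
\begin{equation} \label{interior}
\begin{split}
\Delta \psi = {} & s h^{-s/2-2} \big( (s+2)(|x'|^2 + b^2x_n^2) - (n-1-b)h \big) \\
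\le {} & s h^{-s/2-2} \big( (s+2)b(1+b)x_n^2 - \kappa h \big) < 0.
\end{split}
\end{equation}
On the spheres, (\ref{dnu}) and the identity $b = (2+b)\gamma$ give
$$-\partial_{\nu} h = (2+b)|x'|^2 + b(2\ve+\ve^2) - bx_n^2 > (2+b)h.$$
Since $s(2+b) = 2p$, this says that
\begin{equation} \label{boundary}
\partial_{\nu} \psi = -\frac{s}{2} \, \frac{\partial_{\nu} h}{h} \, \psi > p \psi \quad \textrm{on } V_c \cap \partial B^{\pm}.
\end{equation}

Now we compare $|\nabla u|^p$ with $\psi$. Outside $V_c$, (\ref{estimate}) follows from Proposition \ref{standard}, because $\rho$ is bounded above on $\Omega$. We may therefore assume that $V_c$ is nonempty and that $M = \max_{V_c} |\nabla u|^p/\psi$ is positive. Let $x_0$ be a point where $M$ is attained. Then $\nabla u(x_0) \neq 0$, so the function
$$w = |\nabla u|^p - M\psi$$
is smooth near $x_0$, where it takes its maximum value $0$ on $V_c$.

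Suppose that $x_0 \notin S_c$. If $x_0$ is interior to $V_c$, then Lemma \ref{sub}(ii) and (\ref{interior}) give $\Delta w(x_0)>0$. If $x_0 \in \partial B^{\pm}$, then Lemma \ref{sub}(i) and (\ref{boundary}) give $\partial_{\nu} w(x_0) < p\,w(x_0) = 0$. Neither can happen at a maximum. Hence $x_0 \in S_c$, and $M \le C$ by Proposition \ref{standard} and (\ref{small}). We conclude that
$$|\nabla u| \le M^{1/p} h^{-(1-\gamma)/2} \le C(\ve + |x'|^2)^{-(1-\gamma)/2} \quad \textrm{on } V_c. \qedhere$$
\end{proof}

\section{A proof of the estimate of Dong-Li-Yang} \label{sectionDLY}

A second explicit barrier gives the exponent that was shown to be optimal in \cite{DLY}. For $n \ge 3$, let $\beta \in (0,1)$ be the positive solution of
\begin{equation} \label{beta}
\beta^2 + (n-1)\beta = n-2.
\end{equation}

\begin{theorem}[Dong-Li-Yang] \label{thmDLY}
For $n \ge 3$, the solution $u$ of (\ref{mainequation}) satisfies (\ref{estimate}) with $\gamma = \beta$, and with $C$ depending only on $n$ and $\Omega$.
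\end{theorem}

We need two lemmas. The first is a local form of the Bao-Li-Yin bound, and is known: see \cite[Theorem 1.1]{DYZ}. Our proof adds a cutoff to the Bernstein argument of \cite[Section 4]{W}; compare the appendix of \cite{DYZ}.

\begin{lemma} \label{local}
If $y \in V_{1/8}$ and $t = \rho(y)$, then $t |\nabla u(y)| \le C \osc_{V_{2t}} u$.
\end{lemma}
\begin{proof}
Put $\zeta = t^2/4 - |x'-y'|^2 - 7x_n^2$ and $D = V_{2t} \cap \{ \zeta \ge 0 \}$. By (\ref{thin}), $\zeta(y) \ge t^2/8$. On $D$ we have $|x'-y'| \le t/2$, hence $t/2 \le \rho \le 3t/2$, and also $\zeta + |\nabla \zeta|^2 \le Ct^2$. Consider on $D$ the quantity
$$Q = \zeta^2 |\nabla u|^2 + At^2(u-u(y))^2.$$
By Cauchy-Schwarz, if $A$ is large in terms of $n$, then
$$\Delta Q \ge \big( 2\zeta \Delta \zeta - 6|\nabla \zeta|^2 + 2At^2 \big) |\nabla u|^2 \ge t^2 |\nabla u|^2.$$
On $D \cap \partial B^{\pm}$, (\ref{thin}) and (\ref{dnu}) give $\partial_{\nu} x_n^2 \ge \rho^2/2$. Thus
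$$\partial_{\nu} \zeta \le 2x' \cdot (x'-y') - \tfrac{7}{2}\rho^2 \le -\tfrac{3}{2} \rho^2 < -\zeta,$$
while $\partial_{\nu} Q = 2\zeta (\partial_{\nu} \zeta + \zeta)|\nabla u|^2$ by Lemma \ref{sub}(i). So $Q$ cannot attain its maximum at a point where $\zeta \nabla u \neq 0$. It follows that $\zeta(y)^2 |\nabla u(y)|^2 \le At^2 (\osc_{V_{2t}} u)^2$.
\end{proof}

The second lemma replaces the expansion in spherical harmonics. Barriers for individual modes appear in \cite{DLY, M, C}, and ours is close to Chen's barrier for the first mode. The classical device of subtracting a mirror image lets one such barrier control all of the angular dependence of $u$.

\begin{lemma} \label{reflect}
If $(\xi,0), (\eta,0) \in V_{1/2}$ and $|\xi| = |\eta|$, then $|u(\xi,0) - u(\eta,0)| \le C|\xi|^{\beta}$.
\end{lemma}
\begin{proof}
We may assume that $\xi \neq \eta$. After an orthogonal change of the variables $x'$, which preserves $V_{1/2}$, we have $\xi_1>0$ and $\eta = (-\xi_1, \xi_2, \ldots, \xi_{n-1})$. On $W = V_{1/2} \cap \{ x_1>0 \}$ define
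$$v(x) = u(x) - u(-x_1, x_2, \ldots, x_n), \qquad \Psi(x) = \frac{x_1 |x|^{2\beta}}{|x'|^{1+\beta}}.$$
The function $v$ is harmonic, has $\partial_{\nu} v = 0$ on the spheres, and tends to zero as $x_1 \rightarrow 0$. Since $n \ge 3$, a point of $W \cap S_{1/2}$ is joined to its mirror image by an arc in $S_{1/2}$ of length at most $\pi x_1$. Proposition \ref{standard} therefore gives $|v| \le Cx_1 \le C\Psi$ on $W \cap S_{1/2}$.

The factor $x_1|x'|^{-1-\beta}$ of $\Psi$ is homogeneous of degree $-\beta$. The product rule and (\ref{beta}) give
$$\frac{\Delta \Psi}{\Psi} = \frac{(1+\beta)(\beta+2-n)}{|x'|^2} + \frac{2\beta(2\beta+n-2) - 4\beta^2}{|x|^2} = -2\beta(n-2) \Big( \frac{1}{|x'|^2} - \frac{1}{|x|^2} \Big) \le 0.$$
On the spheres, $\partial_{\nu} x_1 = -x_1$ and (\ref{dnu}) give
$$\frac{\partial_{\nu} \Psi}{\Psi} = -1 + \beta \, \frac{2\ve+\ve^2 - |x|^2}{|x|^2} + (1+\beta) = \frac{\beta(2\ve+\ve^2)}{|x|^2} > 0.$$
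As $\Psi>0$, the maximum principle applied to $\pm v - C\Psi$ yields $|v| \le C\Psi$ throughout $W$. Finally, $\Psi(\xi,0) \le |\xi|^{\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDLY}]
By Proposition \ref{standard} it suffices to consider $y \in V_{1/16}$. Put $t = 2\rho(y) \le 1/8$. Lemma \ref{local} and $|u| \le 1$ give $|\nabla u| \le C/t$ on $S_t$. By (\ref{thin}), each point of $S_t$ is joined to $\{ x_n = 0 \}$ by a vertical segment in $S_t$ of length at most $t^2$. Together with Lemma \ref{reflect}, this shows that
$$\osc_{S_t} u \le Ct + Ct^{\beta} \le Ct^{\beta}.$$
By the maximum principle and the Hopf lemma, $\osc_{V_t} u = \osc_{S_t} u$. A second application of Lemma \ref{local} now gives $|\nabla u(y)| \le C\rho(y)^{\beta-1}$.
\end{proof}

\end{document}
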